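\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{A proof of the pseudoconcavity conjecture \\ for the throughput of closed queueing networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent Suppose that a fixed number of jobs circulate among several groups of machines, and that we may divide a given amount of work between the groups as we please. A conjecture going back to the 1980s asserts that the throughput is a pseudoconcave function of this division, so that an allocation which cannot be improved to first order is the best one. We prove a stronger statement: the reciprocal of the throughput is convex in the workloads, in every single-class product-form network whose service rates are non-decreasing and concave in the queue length. The proof adapts the mixing coefficients with which Hillion and Johnson settled the Shepp--Olkin entropy monotonicity conjecture. We deduce that the optimal allocation gives strictly more work per machine to larger groups, as Stecke and Solberg found numerically. We also confirm their claim that unequal group sizes are preferable, though only for large populations.
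\end{abstract}

\section{Introduction and notation}

We study the closed queueing networks of Gordon and Newell \cite{gordon}, in which $N$ customers move between $M \geq 2$ stations. Station $i$ has a workload $w_i \geq 0$ (its visit ratio times its mean service requirement), and works at rate $\mu_i(k)$ when it holds $k$ customers. We always assume that
$$ 0 = \mu_i(0) < \mu_i(1) \leq \mu_i(2) \leq \ldots .$$
The main example is a \emph{multiserver station} with $s_i$ servers, for which $\mu_i(k) = \min(k,s_i)$. Write $\Omega_n$ for the set of $x \in \{0,1,2,\ldots\}^M$ with $x_1 + \ldots + x_M = n$, and for $w \neq 0$ put
\begin{equation} \label{eq:G}
G_n(w) = \sum_{x \in \Omega_n} \prod_{i=1}^M \frac{w_i^{x_i}}{\mu_i(1) \cdots \mu_i(x_i)}.
\end{equation}
With $n$ customers, the stationary probability $\pi_n(x)$ of the queue lengths $x$ is the corresponding term of \eqref{eq:G} divided by $G_n$. The throughput and its reciprocal, which we call the cycle time, are
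\begin{equation} \label{eq:theta}
\theta_n(w) = \frac{G_{n-1}(w)}{G_n(w)}, \qquad C_n(w) = \frac{G_n(w)}{G_{n-1}(w)} \qquad (n \geq 1).
\end{equation}
We set $\theta_0 = 0$ and write $\partial_i$ for $\partial/\partial w_i$.

The workload allocation problem is to maximize $\theta_N$ over the simplex $\Delta_W$ of workloads with a given sum $W>0$. Stecke and Solberg \cite{steckesolberg} studied it as a model for loading a flexible manufacturing system. Stecke \cite{stecke} showed that the throughput need not be concave, even for single servers, but observed that it appears to be strictly quasiconcave. Lee, Srinivasan and Yano \cite{lee} proved special cases of the following statement, reported computational support for it, and designed allocation algorithms which assume it in general:

\begin{conjecture}[Pseudoconcavity conjecture] \label{conj:main}
In any network of multiserver stations, $\theta_N$ is pseudoconcave on $\Delta_W$. That is, for $w, w' \in \Delta_W$,
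$$ \sum_{i=1}^M (w_i' - w_i)\, \partial_i \theta_N(w) \leq 0 \quad \mbox{implies} \quad \theta_N(w') \leq \theta_N(w). $$
\end{conjecture}

We prove this conjecture in Theorem \ref{thm:main}, by showing that $C_N$ is convex whenever all the $\mu_i$ are concave. We also give a condition for strict convexity, and hence for uniqueness of the optimum. In Section \ref{sec:unbal} we turn to the two `unbalancing' principles of Stecke and Solberg. We prove the one about workloads in full (Theorem \ref{thm:load}), and the one about group sizes for large $N$ (Theorem \ref{thm:group}).

Our method comes from a different subject. To prove the Shepp--Olkin monotonicity conjecture for the entropy of Bernoulli sums, Hillion and Johnson \cite{hj19} wrote one distribution in terms of a neighbouring one, using mixing coefficients from their earlier paper \cite{hj16}. They expressed the derivative of interest through moments of these coefficients, found a monotonicity property of their differences, and exploited it by combining a product rule with integration by parts. We follow the same plan for the pair $\pi_{N-1}$, $\pi_N$. The new difficulty is that our coefficients are vectors, and are not determined by the two distributions when $M \geq 3$. We select a solution of gradient form, and show that its discrete derivative is a positive semidefinite matrix (Proposition \ref{prop:mon}).

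Several related results are known. When every station has a single server, $G_n$ is a complete symmetric polynomial, and the convexity of $C_N$ is classical (see \cite{baston, kenevan}). When all stations have equally many servers, balanced workloads are optimal \cite{yaokim}. Under the same hypothesis on the rates as ours, Shanthikumar and Yao \cite{shanthikumar} proved that $\theta_N$ is concave as a function of the population $N$. Dallery and Stecke \cite{dallery} used decomposition into subnetworks to study optimal configurations. For \emph{open} networks of multiserver stations, Calabrese \cite{calabrese} showed that the allocation problem is separable and convex, and that larger groups should be loaded more heavily. The fixed population of a closed network destroys this separability, and we know of no earlier proof of Conjecture \ref{conj:main} or of Theorem \ref{thm:load}.

To see what is needed, note that a station with zero workload can be deleted, so unless stated otherwise we take all $w_i > 0$. Fix $a \in \re^M$ and consider the line $w_i(t) = w_i(1 + t a_i)$. Write $S(x) = \ip{a}{x}$, let primes denote derivatives at $t=0$, and let $\E_n$, $\Var_n$ and $\Cov_n$ refer to $\pi_n$. Differentiating \eqref{eq:G} gives
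\begin{equation} \label{eq:logG}
(\log G_n)' = \E_n S, \qquad (\log G_n)'' = \Var_n (S) - \E_n \sum_{i=1}^M a_i^2 x_i .
\end{equation}
Thus $C_N''$ involves the difference between two variances, taken under different distributions, and there is no evident reason for it to have a sign. We will put both variances on one probability space, by building $\pi_N$ from $\pi_{N-1}$.

\section{Cycle time derivatives and mixing coefficients}

Let $e_1, \ldots, e_M$ be the standard basis of $\re^M$, and let $\one$ be their sum. We look for coefficients $\alpha_i(x)$, for $x \in \Omega_{N-1}$, such that
\begin{equation} \label{eq:mix}
\sum_{i=1}^M \alpha_i(x) = 1, \qquad \pi_N(y) = \sum_{i : y_i > 0} \alpha_i(y - e_i)\, \pi_{N-1}(y - e_i) \quad \mbox{for $y \in \Omega_N$.}
\end{equation}
We choose among the solutions by means of a discrete calculus.

\begin{definition} \label{def:ops} \mbox{ }
\begin{enumerate}
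\item Put $r_i(k) = \mu_i(k)/w_i$ and $h_i(x) = r_i(x_i+1) - r_i(x_i) \geq 0$. Let $H(x)$ be the diagonal matrix with entries $h_i(x)$, and let $P$ be the orthogonal projection onto $\one^\perp$.
\item For a real function $F$ on $\Omega_{n+1}$, define a vector field on $\Omega_n$ by
$$ \nabla F(x) = P \bigl( F(x+e_1), \ldots, F(x+e_M) \bigr)^T. $$
For a vector field $v$, we write $\nabla v$ for the matrix whose $j$th column is $\nabla v_j$.
\item For a vector field $v$ on $\Omega_n$, define a function on $\Omega_{n+1}$ by
$$ \delta v(y) = \sum_{i=1}^M r_i(y_i)\, v_i(y - e_i). $$
Here and below, terms containing the factor $r_i(0) = 0$ are omitted.
\item Put $L = - \delta \nabla$, that is,
\begin{equation} \label{eq:L}
LF(y) = \frac{1}{M} \sum_{i,j=1}^M r_i(y_i) \bigl( F(y - e_i + e_j) - F(y) \bigr).
\end{equation}
On $\Omega_0$ we take $L = 0$. The operator $L$ acts entrywise on vectors and matrices.
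\item A vector field on $\Omega_n$ is \emph{potential} if it equals $c \one + \nabla \psi$, for a constant $c$ and a function $\psi$ on $\Omega_{n+1}$.
\end{enumerate}
\end{definition}

The next two lemmas are proved in Appendix \ref{sec:technical}. The first is a formula for integration by parts.

\begin{lemma} \label{lem:parts}
For any function $F$ on $\Omega_{n+1}$ and any vector field $v$ on $\Omega_n$,
\begin{equation} \label{eq:parts}
\E_{n+1} [ F \, \delta v ] = \theta_{n+1}\, \E_n \Bigl[ \sum_{i=1}^M v_i(x) F(x + e_i) \Bigr].
\end{equation}
If $Pv = v$, the right-hand side is $\theta_{n+1} \E_n \ip{v}{\nabla F}$. For every $n$, the operator $L$ generates an irreducible Markov chain on $\Omega_n$ which is reversible for $\pi_n$, and its range consists of the functions of $\pi_n$-mean zero.
\end{lemma}

The second is a commutation relation. Relations of this kind underlie the Helffer--Sj\"ostrand representation \cite{helffer}, and discrete forms have been used for zero-range and birth--death processes in \cite{boudou, chafai}.

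\begin{lemma} \label{lem:commute}
If $v$ is a potential field on $\Omega_n$, then
\begin{equation} \label{eq:commute}
\nabla \delta v = - Lv + PHv.
\end{equation}
If also $n \geq 1$, then the matrix $\nabla v$ is symmetric, and $\nabla v = P (\nabla v) P$.
\end{lemma}

\begin{definition} \label{def:alpha}
The \emph{mixing coefficients} are the components of the unique potential field $\alpha$ on $\Omega_{N-1}$ such that $\sum_i \alpha_i = 1$ and $\delta \alpha = \theta_N$.
\end{definition}

To justify this definition, note that such a field must be $\alpha = \one/M + \nabla \psi$, where $-L\psi = \theta_N - \delta(\one/M)$. The right-hand side has mean zero, by \eqref{eq:parts} with $F = 1$. So $\psi$ exists and is unique up to a constant, which does not affect $\nabla \psi$. Taking $v = \alpha$ in \eqref{eq:parts}, with $F$ the indicator of a point, we recover \eqref{eq:mix}. Since $\delta \alpha$ is constant, \eqref{eq:commute} gives
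\begin{equation} \label{eq:alphaeq}
- L \alpha + PH\alpha = 0.
\end{equation}

\begin{lemma} \label{lem:positive}
All the mixing coefficients are strictly positive.
\end{lemma}
\begin{proof}
Consider the Markov chain on pairs $(x,j) \in \Omega_{N-1} \times \{1, \ldots, M\}$ in which $x$ moves according to $L$, while at rate $h_j(x)$ the index $j$ is replaced by a uniformly chosen one. This chain is irreducible, because $x$ can reach a state with $x_j = 0$, where $h_j(x) = r_j(1) > 0$. The $j$th component of \eqref{eq:alphaeq} reads
$$ L \alpha_j - h_j \alpha_j + \frac{1}{M} \sum_{i=1}^M h_i \alpha_i = 0. $$
Since $L$ is reversible, this says that the signed measure $\pi_{N-1}(x) \alpha_j(x)$ is invariant. It has total mass one, so it is the stationary distribution, which is strictly positive.
\end{proof}

We may therefore sample $X$ from $\pi_{N-1}$, and then choose a station $I$ with probabilities $\alpha_i(X)$. By \eqref{eq:mix}, the vector $X + e_I$ has distribution $\pi_N$. The existence of some coupling of this form is a discrete version of a theorem of Efron \cite{efron}, but we will need properties of this particular one.

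\begin{proposition} \label{prop:deriv}
The first two derivatives of the cycle time satisfy
\begin{equation} \label{eq:deriv}
\frac{C_N'}{C_N} = \E_{N-1} \ip{a}{\alpha}, \qquad \frac{C_N''}{C_N} = 2 \Cov_{N-1} \bigl( S, \ip{a}{\alpha} \bigr).
\end{equation}
\end{proposition}
\begin{proof}
Subtract the case $n = N-1$ of \eqref{eq:logG} from the case $n = N$, using $S(X + e_I) = S(X) + a_I$. We obtain $(\log C_N)' = \E a_I$ and
$$ (\log C_N)'' = \Var(S(X) + a_I) - \Var(S(X)) - \E a_I^2 = 2 \Cov(S(X), a_I) - (\E a_I)^2. $$
Now use $C_N''/C_N = (\log C_N)'' + ((\log C_N)')^2$ and $\E[a_I \mid X] = \ip{a}{\alpha(X)}$.
\end{proof}

\begin{example} \label{ex:basic}
If $\mu_i(k) = k$ for every $i$, then $\pi_n$ is multinomial and $\alpha_i = w_i/\sum_j w_j$. The coefficients are constant, the covariance in \eqref{eq:deriv} vanishes, and indeed $C_N = \sum_j w_j/N$ is linear. If instead each station has one server and the workloads are equal, then $\pi_n$ is uniform and $\alpha_i(x) = (x_i+1)/(N+M-1)$, as in P\'olya's urn. The new customer now favours the longer queues, and the covariance is non-negative.
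\end{example}

We will show that a matrix form of this preference for longer queues holds for all concave rates. Call station $i$ \emph{linear} if $\mu_i(k) = k \mu_i(1)$ for all $k \leq N$; for a multiserver station this means that $s_i \geq N$. For $z \in \Omega_{N-2}$, let $K(z)$ be the diagonal matrix with entries
\begin{equation} \label{eq:K}
K_{jj}(z) = \bigl( h_j(z) - h_j(z + e_j) \bigr)\, \alpha_j(z + e_j).
\end{equation}
If $\mu_j$ is concave then $K_{jj} \geq 0$, by Lemma \ref{lem:positive}. Since $z_j$ takes every value from $0$ to $N-2$, the entry $K_{jj}$ vanishes identically only if station $j$ is linear.

\begin{proposition} \label{prop:mon}
Let $N \geq 2$. The symmetric matrix $B = \nabla \alpha$ satisfies
\begin{equation} \label{eq:Beq}
- LB + PHB + BHP = PKP \qquad \mbox{on $\Omega_{N-2}$.}
\end{equation}
If all the $\mu_i$ are concave, then every $B(z)$ is positive semidefinite. If in addition at most one station is linear, then every $B(z)$ is positive definite on $\one^\perp$.
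\end{proposition}
\begin{proof} This is given in Appendix \ref{sec:monpf}. \end{proof}

\begin{remark} \label{rem:two}
For $M=2$ and $\xi = e_1 - e_2$ we have $\xi^T B(z) \xi = 2 ( \alpha_1(z+e_1) - \alpha_1(z+e_2) )$. So for two stations with concave rates, Proposition \ref{prop:mon} says that $\alpha_1$ is non-decreasing in $x_1$. Convexity then follows from \eqref{eq:deriv} and Chebyshev's association inequality. For more stations a further argument is needed.
\end{remark}

\section{Proof of the pseudoconcavity conjecture}

It remains to pass from the sign of $B$ to the sign of the covariance in \eqref{eq:deriv}.

\begin{definition}
For a vector field $u$ on $\Omega_n$, write $d_{ij}u(z) = u(z - e_i + e_j) - u(z)$, and define the positive semidefinite matrix
$$ \Gamma_u(z) = \frac{1}{M} \sum_{i,j=1}^M r_i(z_i)\, d_{ij}u(z)\, d_{ij}u(z)^T. $$
\end{definition}

The product rule for $L$ has the following consequence, which is also proved in Appendix \ref{sec:technical}.

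\begin{lemma} \label{lem:product}
For any vector field $u$ and any field $B$ of symmetric matrices on $\Omega_n$,
\begin{equation} \label{eq:product}
2\, \E_n \bigl[ u^T B (-Lu) \bigr] = \E_n \bigl[ u^T (-LB) u + \tr (B \Gamma_u) \bigr].
\end{equation}
\end{lemma}

This allows us to write the second derivative as a sum of two terms whose signs we know.

\begin{proposition} \label{prop:key}
Let $N \geq 2$, let $\chi$ solve $-L\chi = S - \E_{N-1} S$ on $\Omega_{N-1}$, and put $u = \nabla \chi$. Then
\begin{equation} \label{eq:ueq}
- Lu + PHu = Pa,
\end{equation}
and with $B$ and $K$ as in Proposition \ref{prop:mon},
\begin{equation} \label{eq:key}
\frac{C_N''}{C_N} = \theta_{N-1}\, \E_{N-2} \bigl[ u^T K u + \tr (B \Gamma_u) \bigr].
\end{equation}
\end{proposition}
\begin{proof}
The function $\chi$ exists by Lemma \ref{lem:parts}. We have $Pu = u$ and $\delta u = S - \E_{N-1} S$. Since $\nabla S = Pa$, equation \eqref{eq:ueq} follows from \eqref{eq:commute}.

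Next, $\nabla \ip{a}{\alpha} = Ba$, so integration by parts gives
$$ \Cov_{N-1} \bigl( S, \ip{a}{\alpha} \bigr) = \E_{N-1} \bigl[ \ip{a}{\alpha}\, \delta u \bigr] = \theta_{N-1}\, \E_{N-2} [ u^T B a ]. $$
By Lemma \ref{lem:commute} we have $B = BP$, so \eqref{eq:ueq} gives $Ba = B(-Lu) + BHu$. Using Lemma \ref{lem:product}, the symmetry of $B$ and $H$, and finally \eqref{eq:Beq}, we find
\begin{align*}
2\, \E_{N-2} [ u^T B a ] & = \E_{N-2} \bigl[ u^T ( - LB + HB + BH ) u + \tr (B \Gamma_u) \bigr] \\
& = \E_{N-2} \bigl[ u^T K u + \tr (B \Gamma_u) \bigr].
\end{align*}
The projections in \eqref{eq:Beq} disappear here because $Pu = u$. Substituting in \eqref{eq:deriv} yields \eqref{eq:key}.
\end{proof}

Our main result follows, and contains Conjecture \ref{conj:main} because $\min(k,s_i)$ is concave in $k$.

\begin{theorem} \label{thm:main}
Suppose that every $\mu_i$ is non-decreasing and concave. Then for every $N \geq 1$ the cycle time $C_N$ is convex, and the throughput $\theta_N$ is pseudoconcave, on $[0,\infty)^M \setminus \{0\}$. If at most one station is linear, then $C_N$ is strictly convex on $\Delta_W$, so that $\theta_N$ is strictly quasiconcave there and has a unique maximizer.
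\end{theorem}
\begin{proof}
For $N=1$ the function $C_1 = \sum_i w_i/\mu_i(1)$ is linear, and so is every station. For $N \geq 2$ the matrices $K$, $B$ and $\Gamma_u$ are positive semidefinite, so \eqref{eq:key} gives $C_N'' \geq 0$ whenever all $w_i > 0$. Since $G_{N-1}$ and $G_N$ are polynomials which are positive on $[0,\infty)^M \setminus \{0\}$, the function $C_N$ is smooth there, and convexity extends to this set by continuity.

If $\sum_i (w_i' - w_i) \partial_i \theta_N(w) \leq 0$, then $\sum_i (w_i' - w_i) \partial_i C_N(w) \geq 0$. Convexity gives $C_N(w') \geq C_N(w)$, which proves pseudoconcavity.

Now suppose that at most one station is linear, that all $w_i > 0$, and that $C_N'' = 0$. Both terms in \eqref{eq:key} then vanish at every $z$. The vectors $d_{ij} u$ lie in $\one^\perp$, where $B$ is positive definite, so they are zero and $u$ is constant. As $u^T K(z) u = 0$ for all $z$, we get $u_j = 0$ for every station which is not linear. Since $\sum_j u_j = 0$, it follows that $u = 0$, and by \eqref{eq:ueq} the vector $a$ is a multiple of $\one$. For a line in $\Delta_W$ we have $\sum_i w_i a_i = 0$, so $a = 0$.

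This proves strict convexity in the relative interior of $\Delta_W$. Any other open segment in $\Delta_W$ lies in the relative interior of a face, and the same argument applies after deleting the stations with zero workload.
\end{proof}

In particular, the first-order conditions are sufficient for optimality over any convex set of workloads. This covers the problem with upper and lower bounds on each $w_i$ considered in \cite{lee}. We record two further consequences.

\begin{corollary}
Suppose that every $\mu_i$ is non-decreasing and concave, and that all $w_i>0$.
\begin{enumerate}
\item If station $i$ is speeded up by a factor $\nu_i > 0$, the throughput $\theta_N(w_1/\nu_1, \ldots, w_M/\nu_M)$ is jointly concave in $\nu$.
\item The covariance matrix of the queue lengths is non-decreasing in $N$, in the positive semidefinite order.
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eq:deriv} and Lemma \ref{lem:positive}, the convex function $C_N$ is increasing in each workload. Hence it is convex as a function of $\nu$. The throughput is therefore positive, quasiconcave and homogeneous of degree one in $\nu$, and any such function is concave. For the second part, the proof of Proposition \ref{prop:deriv} shows that $\Var_N(S) - \Var_{N-1}(S) = C_N''/C_N + \Var(a_I) \geq 0$ for every $a$.
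\end{proof}

Concavity of the rates cannot simply be dropped from Theorem \ref{thm:main}.

\begin{example}
Take $M = N = 2$, with $\mu_i(1) = 1$ and $\mu_i(2) = b \geq 1$ at both stations. On $\Delta_1$,
$$ C_2 = \frac{1}{b} + \Bigl( 1 - \frac{2}{b} \Bigr) w_1 w_2. $$
This is convex exactly when $b \leq 2$. For $b > 2$ the throughput has a strict minimum at the balanced allocation, so it is not even quasiconcave.
\end{example}

\section{Unbalancing workloads and group sizes} \label{sec:unbal}

From now on all stations are multiserver stations. Write $\theta_N^*(s)$ for the maximum of $\theta_N$ over $\Delta_W$, where $s = (s_1, \ldots, s_M)$. Stecke and Solberg \cite{steckesolberg} concluded from their numerical study that both the workloads and the group sizes should be unbalanced. We formulate their two claims as follows.

\begin{conjecture}[Stecke--Solberg unbalancing conjectures] \label{conj:ss} \mbox{ }
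\begin{enumerate}
\item If $N > \max_i s_i$, then in an optimal allocation $w_i/s_i > w_j/s_j$ whenever $s_i > s_j$.
\item If $s'$ majorizes $s$, then $\theta_N^*(s') \geq \theta_N^*(s)$.
\end{enumerate}
\end{conjecture}

The condition in the first part only excludes a trivial case: if some $s_i \geq N$, we can give all the work to station $i$ and no customer ever waits.

We begin with a formula for the marginal cost of work. Taking $F = 1$ and $v = e_i$ in \eqref{eq:parts} shows that $\E_n r_i(x_i) = \theta_n$. Hence, for any non-decreasing rates, our coupling gives
\begin{equation} \label{eq:increment}
\theta_N - \theta_{N-1} = \E_{N-1} [ \alpha_i h_i ] \geq 0 \qquad \mbox{for every $i$.}
\end{equation}
Let $\Sigma_i = \{ x \in \Omega_{N-1} : x_i \geq s_i \}$ be the event that all the servers at station $i$ are busy. Then $h_i$ is $0$ on $\Sigma_i$ and $1/w_i$ off it. Combining \eqref{eq:increment} with \eqref{eq:deriv}, we obtain
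\begin{equation} \label{eq:marginal}
\partial_i \log C_N = \frac{\E_{N-1} \alpha_i}{w_i} = \theta_N - \theta_{N-1} + \frac{\E_{N-1} [ \alpha_i ; \Sigma_i ]}{w_i}.
\end{equation}
These formulae also hold for a network with a single station, if we take $\alpha_1 = 1$. The main step is the following result for two stations.

\begin{lemma} \label{lem:two}
Let $M = 2$ and $s_1 > s_2$, and suppose that $0 < w_1/s_1 \leq w_2/s_2$. Then $(\partial_1 - \partial_2) C_N \leq 0$ for every $N \geq 1$, with strict inequality if $N > s_2$.
\end{lemma}
\begin{proof}
If $N \leq s_2$ then $C_N = (w_1+w_2)/N$, so we may assume that $N > s_2$. By Theorem \ref{thm:main}, the derivative $(\partial_1 - \partial_2) C_N$ does not decrease as work moves from station 2 to station 1. It is therefore enough to treat the case $w_1/s_1 = w_2/s_2$, and by homogeneity we may take $w = s$. If $N \leq s_1$, then $\Sigma_1$ is empty and $\Sigma_2$ is not, so the claim follows from \eqref{eq:marginal}.

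Suppose then that $N > s_1$. Put $q_i = \pi_{N-1}(\Sigma_i) > 0$ and $\gamma_i = \E_{N-1}[ \alpha_i \mid \Sigma_i ] \in (0,1)$. By \eqref{eq:marginal},
\begin{equation} \label{eq:twoforms}
(\partial_1 - \partial_2) \log C_N = \frac{\E_{N-1} \alpha_1}{s_1} - \frac{\E_{N-1} \alpha_2}{s_2} = \frac{q_1 \gamma_1}{s_1} - \frac{q_2 \gamma_2}{s_2}.
\end{equation}
We first show that
\begin{equation} \label{eq:claims}
q_1 < q_2 \qquad \mbox{and} \qquad \frac{1 - \gamma_2}{s_1} \leq \frac{1 - \gamma_1}{s_2}.
\end{equation}
Write $j_+ = \max(j,0)$, and define $\phi_i$ on the integers by
\begin{equation} \label{eq:phi}
\phi_i(0) = 1, \qquad \phi_i(j+1) = ( 1 - j_+/s_i )\, \phi_i(j).
\end{equation}
Thus $\phi_i(j) = 1$ for $j \leq 0$, and $\phi_i(j) = 0$ exactly when $j > s_i$. The ratio $\phi_2(j)/\phi_1(j)$ is non-increasing for $j \leq s_1$. Since $r_i(s_i - j) = 1 - j_+/s_i$ for $j \leq s_i$, there is a constant $Z$ such that
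$$ \pi_{N-1}(x) = Z^{-1} \phi_1(s_1 - x_1)\, \phi_2(s_2 - x_2). $$
Put $d = s_1 + s_2 - N + 1 \leq s_2$. The points of $\Sigma_1$ are indexed by $j = s_2 - x_2 \in \{ d, \ldots, s_2 \}$, and have probabilities $\phi_2(j)/Z$. Hence $Z q_1 = \sum_{j \geq d} \phi_2(j)$, and likewise $Z q_2 = \sum_{j \geq d} \phi_1(j)$. As $\phi_2 \leq \phi_1$, with strict inequality at $j = s_1$, we get $q_1 < q_2$.

Let $\beta(j)$ be the value of $\alpha_2$ at the point $x \in \Sigma_1$ with index $j$. Since $r_1(x_1+1) = 1$, the equation $\delta \alpha(x + e_1) = \theta_N$ becomes
$$ 1 - \beta(j) + (1 - j_+/s_2)\, \beta(j+1) = \theta_N, $$
where the last term on the left is absent for $j = s_2$. We multiply by $\phi_2(j)$ and telescope, and we also telescope \eqref{eq:phi}. This gives
$$ \phi_2(j) \beta(j) = (1 - \theta_N) \sum_{l \geq j} \phi_2(l), \qquad s_2\, \phi_2(j) = \sum_{l \geq j} l_+ \phi_2(l). $$
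Sum both identities over $d \leq j \leq s_2$ and divide, and then repeat the argument with the stations exchanged. The result is
$$ \frac{1 - \gamma_1}{s_2} = \frac{1 - \theta_N}{\ell_2}, \qquad \frac{1 - \gamma_2}{s_1} = \frac{1 - \theta_N}{\ell_1}, \qquad \mbox{where } \ell_i = \frac{\sum_{l \geq d} l_+ (l-d+1) \phi_i(l)}{\sum_{l \geq d} (l-d+1) \phi_i(l)} > 0. $$
In particular $1 - \theta_N > 0$. As $l_+$ is non-decreasing and $\phi_2/\phi_1$ is non-increasing, Chebyshev's association inequality for the weights $(l-d+1)\phi_1(l)$ gives $\ell_2 \leq \ell_1$. This proves \eqref{eq:claims}.

Now suppose that \eqref{eq:twoforms} is non-negative. Its middle expression shows that $\E_{N-1} \alpha_1 \geq s_1/(s_1+s_2)$. By Remark \ref{rem:two}, conditioning on $\Sigma_1$ cannot decrease the mean of $\alpha_1$, so $\gamma_1 \geq s_1/(s_1+s_2)$ too. The second part of \eqref{eq:claims} says that $s_2 \gamma_2 \geq s_2 - s_1 + s_1 \gamma_1$, and so
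$$ s_1 s_2 \gamma_2 - s_2^2 \gamma_1 \geq (s_1 - s_2) \bigl( (s_1+s_2) \gamma_1 - s_1 \bigr) \geq 0. $$
Thus $\gamma_2/s_2 \geq \gamma_1/s_1$. Since $q_2 > q_1$, the last expression in \eqref{eq:twoforms} is negative, which is a contradiction.
\end{proof}

This is enough to prove the first part of Conjecture \ref{conj:ss}.

\begin{theorem} \label{thm:load}
If $N > \max_i s_i$, then the maximizer $w$ of $\theta_N$ on $\Delta_W$ is unique and has all $w_i > 0$. It satisfies $w_i = w_j$ whenever $s_i = s_j$, and $w_i/s_i > w_j/s_j$ whenever $s_i > s_j$.
\end{theorem}
\begin{proof}
No station is linear, so uniqueness follows from Theorem \ref{thm:main}. By symmetry, stations with equally many servers then have equal workloads.

Suppose that $w_j = 0$. From \eqref{eq:G} we get $\partial_j G_n = G_{n-1}$ at $w$, so $\partial_j \log C_N = \theta_N - \theta_{N-1}$. If $w_i > 0$, then \eqref{eq:marginal}, applied to the stations with positive workload, shows that $\partial_i \log C_N$ is strictly larger. Moving a little work from $i$ to $j$ would reduce $C_N$, so all the workloads must be positive.

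Finally, suppose that $s_1 > s_2$ but $w_1/s_1 \leq w_2/s_2$. Let $c_n$ be the cycle time of stations 1 and 2 in isolation, with $n$ customers. We use the standard aggregation of \cite{chandy}. Grouping the terms of \eqref{eq:G} by the value of $x_0 = x_1 + x_2$ shows that each $G_n$ is unchanged if we replace these two stations by a single station $0$, with workload one and rates $\mu_0(k) = 1/c_k$. These rates are non-decreasing by \eqref{eq:increment}, so the aggregated network has positive mixing coefficients $\tilde{\alpha}$. In that network,
$$ (\partial_1 - \partial_2) \log G_n = \E_n \sum_{k=1}^{x_0} (\partial_1 - \partial_2) \log c_k, $$
and coupling the cases $n = N-1$ and $n = N$ gives
$$ (\partial_1 - \partial_2) \log C_N = \E_{N-1} \bigl[ \tilde{\alpha}_0 \, (\partial_1 - \partial_2) \log c_{x_0+1} \bigr]. $$
By Lemma \ref{lem:two} every term is non-positive, and the term with $x_0 = N-1$ is negative. Moving a little work from station 2 to station 1 would reduce $C_N$, contradicting optimality.
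\end{proof}

For the second part of Conjecture \ref{conj:ss} we have only the following result, which is proved in Appendix \ref{sec:large}. We leave open the case of an arbitrary population.

\begin{theorem} \label{thm:group}
Let $s$ and $s'$ be vectors of $M$ positive integers with the same sum. If $s'$ majorizes $s$ and is not a permutation of it, then $\theta_N^*(s') > \theta_N^*(s)$ for all sufficiently large $N$.
\end{theorem}

\appendix

\section{Proof of Proposition \ref{prop:mon}} \label{sec:monpf}

\begin{proof}
By Lemma \ref{lem:commute}, $B$ is symmetric and $B = PBP$. We obtain \eqref{eq:Beq} by applying $\nabla$ to \eqref{eq:alphaeq}. For the first term, \eqref{eq:commute} with $v = \nabla \alpha_j$ gives
$$ \nabla ( - L \alpha_j ) = \nabla \delta \nabla \alpha_j = - L \nabla \alpha_j + PH \nabla \alpha_j, $$
so that $\nabla(-L\alpha) = - LB + PHB$.

For the second term, fix $z \in \Omega_{N-2}$ and let $A$ be the matrix with entries $A_{ij} = \alpha_j(z + e_i)$, so that $B(z) = PA$. Since $h_j(z+e_i) = h_j(z)$ for $i \neq j$, the definition \eqref{eq:K} shows that
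$$ (H\alpha)_j (z + e_i) = \bigl( A H(z) - K(z) \bigr)_{ij}. $$
Passing from $H\alpha$ to $PH\alpha$ multiplies this matrix by $P$ on the right, and taking $\nabla$ multiplies it by $P$ on the left. Hence $\nabla (PH\alpha) = BHP - PKP$, and \eqref{eq:Beq} follows.

Now let the rates be concave. We use a maximum principle for matrices, in the spirit of Hamilton's \cite{hamilton}. Let $\lambda$ be the minimum of $\xi^T B(z) \xi$ over all $z \in \Omega_{N-2}$ and all unit vectors $\xi \in \one^\perp$. If $\lambda > 0$ there is nothing to prove, so suppose that $\lambda \leq 0$. Fix a minimizing $\xi$, and put $\varphi(z) = \xi^T B(z) \xi \geq \lambda$.

At any $z$ with $\varphi(z) = \lambda$ we have $B(z) \xi = \lambda \xi$, because $B(z)$ is symmetric and preserves $\one^\perp$. At such a point \eqref{eq:Beq} gives
\begin{equation} \label{eq:maxp}
- L \varphi(z) + 2 \lambda\, \xi^T H(z) \xi = \xi^T K(z) \xi.
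\end{equation}
Both terms on the left are non-positive, and the right-hand side is non-negative. So all three vanish. From $L\varphi(z) = 0$ we see that $\varphi = \lambda$ at every neighbour of $z$. By irreducibility $\varphi = \lambda$ everywhere, and so the three terms in \eqref{eq:maxp} vanish for every $z$.

Choose $j$ with $\xi_j \neq 0$, and $z$ with $z_j = 0$. Then $\xi^T H(z) \xi \geq r_j(1) \xi_j^2 > 0$, so $\lambda = 0$. Since $B \one = 0$, this shows that $B$ is positive semidefinite. Moreover $\xi^T K(z) \xi = 0$ for all $z$, so $\xi$ is supported on the linear stations. A non-zero vector in $\one^\perp$ has at least two non-zero entries. Hence, if at most one station is linear, the case $\lambda \leq 0$ cannot occur.
\end{proof}

\section{Proof of technical lemmas} \label{sec:technical}

\begin{proof}[Proof of Lemma \ref{lem:parts}]
By \eqref{eq:G} and \eqref{eq:theta}, for every $x \in \Omega_n$ and every $i$,
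$$ \pi_{n+1}(x + e_i)\, r_i(x_i + 1) = \theta_{n+1}\, \pi_n(x). $$
Expanding the left-hand side of \eqref{eq:parts}, and substituting $y = x + e_i$ in its $i$th term, gives the right-hand side. If $Pv = v$, we may apply $P$ to the vector $(F(x+e_i))_i$ without changing its inner product with $v$. In particular
$$ \E_{n+1} [ F_1 (-L F_2) ] = \theta_{n+1}\, \E_n \ip{\nabla F_1}{\nabla F_2}, $$
so $L$ is self-adjoint. By \eqref{eq:L} any customer can move to any station, so the chain is irreducible. The kernel of $L$ thus consists of the constants, and its range is their orthogonal complement. On $\Omega_0$ these claims are trivial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:commute}]
Let $v = c \one + \nabla \psi$. If $n \geq 1$ and $z \in \Omega_{n-1}$, let $\Psi$ be the symmetric matrix with entries $\psi(z + e_i + e_j)$. Then $v_j(z + e_i) = c + (\Psi P)_{ij}$, so $\nabla v(z) = P \Psi P$. This proves the last assertion.

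For $x \in \Omega_n$, writing $r_j(x_j+1) = h_j(x) + r_j(x_j)$ gives
$$ \delta v(x + e_j) = h_j(x) v_j(x) + \sum_{i=1}^M r_i(x_i)\, v_i(x - e_i + e_j). $$
We regard this as a vector indexed by $j$ and apply $P$, to obtain
$$ \nabla \delta v(x) = PH(x)v(x) + \sum_{i=1}^M r_i(x_i)\, \nabla v_i(x - e_i). $$
If $n = 0$ the last sum is empty. Otherwise, by the symmetry of $\nabla v$, its $j$th component is
$\sum_i r_i(x_i) (\nabla v_j)_i (x - e_i) = \delta \nabla v_j(x) = - L v_j(x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:product}]
Expanding $(u + d_{ij}u)(u + d_{ij}u)^T - uu^T$ in \eqref{eq:L} gives the product rule
$$ L(uu^T) = (Lu) u^T + u (Lu)^T + \Gamma_u. $$
Multiplying by $B$ and taking traces,
$$ 2\, u^T B (-Lu) = \tr (B \Gamma_u) - \tr \bigl( B\, L(uu^T) \bigr). $$
Since $L$ is self-adjoint, $\E_n \tr ( B\, L(uu^T) ) = \E_n [ u^T (LB) u ]$, and \eqref{eq:product} follows.
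\end{proof}

\section{Group sizes for large populations} \label{sec:large}

Let $U$ be uniformly distributed on the simplex of probability vectors in $\re^M$. For $y \in \re^M$, and for a probability vector $p$ with positive entries, define
$$ \Phi(y) = M - 1 + \frac{\E [ \ip{y}{U} e^{\ip{y}{U}} ]}{\E\, e^{\ip{y}{U}}}, \qquad \Lambda(p) = \inf_{y \in \re^M} \bigl( \Phi(y) - \ip{p}{y} \bigr). $$

\begin{proposition} \label{prop:large}
The function $\Lambda$ is finite, symmetric and strictly concave. If $m = \sum_i s_i$, then as $N \to \infty$,
$$ \theta_N^*(s) = \frac{m}{W} \left( 1 - \frac{\Lambda(s/m)}{N} + o\Bigl( \frac{1}{N} \Bigr) \right). $$
\end{proposition}
\begin{proof}
The function $\Phi$ is smooth and symmetric, and $\Phi(y + c\one) = \Phi(y) + c$. So $\Lambda(p)$ is the infimum of $\Phi$ over the hyperplane $T = \{ y : \ip{p}{y} = 0 \}$. Jensen's inequality for $t \log t$ gives $\Phi(y) \geq \log \E\, e^{\ip{y}{U}}$. For $y \in T$ we have $\ip{y}{U} = \ip{Py}{U - p}$. As $p$ is an interior point of the simplex and $P$ is injective on $T$, there is $\varepsilon > 0$, independent of $y$, such that $\ip{y}{U} \geq \varepsilon |y|$ with probability at least $\varepsilon$. Hence $\Phi(y) \to \infty$ as $|y| \to \infty$ in $T$, and the infimum is attained.

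Being an infimum of affine functions, $\Lambda$ is concave, and it inherits the symmetry of $\Phi$. Suppose that equality holds in the concavity inequality at $p = (1-t)p' + tp''$, with $0<t<1$. A minimizer $y$ for $p$ is then a minimizer for both $p'$ and $p''$. Each of them equals the gradient of $\Phi$ at $y$, so $p' = p''$. Thus $\Lambda$ is strictly concave.

For the asymptotic formula, take $p = s/m$ and, by homogeneity, $W = m$. We write the points of $\Delta_W$ as $w_i = s_i \rho_i$, where $\rho_i = 1 + y_i/N$ and $y \in T$, and put $\Phi_N(y) = N ( C_N(w) - 1 )$. Let $f_i(k) = w_i^k/(\mu_i(1) \cdots \mu_i(k))$. For $k \geq 1$,
$$ f_i(k) - \rho_i f_i(k-1) = ( 1 - k/s_i )_+ \, f_i(k), $$
so $(1 - \rho_i \zeta) \sum_k f_i(k) \zeta^k$ is a polynomial in $\zeta$ of degree less than $s_i$, with non-negative coefficients. Multiplying over $i$, we get $G_n = \sum_{j=0}^{m} b_j Q_{n-j}(\rho)$, where the $b_j \geq 0$ do not depend on $n$, and $Q_n$ is the complete symmetric polynomial of degree $n$. Therefore, for $N > m$, the cycle time $C_N$ is a weighted average of the ratios $Q_n(\rho)/Q_{n-1}(\rho)$ with $N - m \leq n \leq N$.

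The moments of the Dirichlet distribution give $Q_n(\rho) = \binom{n+M-1}{n} \E \ip{\rho}{U}^n$. With $\eta = \ip{y}{U}$, it follows that
$$ \frac{Q_n(\rho)}{Q_{n-1}(\rho)} = \left( 1 + \frac{M-1}{n} \right) \left( 1 + \frac{1}{N}\, \frac{\E [ \eta (1 + \eta/N)^{n-1} ]}{\E (1 + \eta/N)^{n-1}} \right). $$
Hence $\Phi_N \to \Phi$ uniformly on bounded subsets of $T$.

Choose $R$ such that $\Phi(y) > \Phi(0) + 1$ for all $y \in T$ with $|y| \geq R$. For large $N$ we have $\Phi_N(y) > \Phi_N(0)$ when $|y| = R$. Since $\Phi_N$ is convex by Theorem \ref{thm:main}, its minimum is attained where $|y| \leq R$. So $\min \Phi_N \to \Lambda(p)$, which is the required formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
By Rado's theorem (see \cite{marshall}), a vector majorized by $s'$ is a convex combination of permutations of $s'$. For $s$ this combination involves at least two distinct vectors. Since $\Lambda$ is symmetric and strictly concave, $\Lambda(s/m) > \Lambda(s'/m)$, and Proposition \ref{prop:large} gives the result.
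\end{proof}

\end{document}
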